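\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\toba}{\mathfrak B}
\newcommand{\oc}{\mathcal O}
\newcommand{\s}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\Br}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\trid}{\triangleright}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Growth of Nichols algebras: symmetric groups]
{On the growth of Nichols algebras associated with the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oc\neq\{\id\}$ be a conjugacy class of $\s_m$, let $\rho$ be an irreducible complex representation of the corresponding centralizer, and put $d=|\oc|\deg\rho$. We prove that, for large $m$, the exponential growth rate of every Nichols algebra $\toba(\oc,\rho)$ is at least $10^{-5}d/(m+\log d)$. The rate never exceeds $d$, and it has exact order $d/m$ when $d$ is bounded by a fixed power of $m$. Consequently it equals $(d/m)^{1+o(1)}$, uniformly in $(\oc,\rho)$.
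\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{The context}

The size of a complex pointed Hopf algebra with group $\s_m$ is bounded from below by that of the Nichols algebra of its infinitesimal braiding \cite{AS}. The basic case is that of an irreducible Yetter--Drinfeld module $M(\oc,\rho)$, where $\oc$ is the conjugacy class of some $\sigma\in\s_m$ and $\rho$ is an irreducible representation of the centralizer of $\sigma$. We write $\toba(\oc,\rho)$ for its Nichols algebra.

Andruskiewitsch, Fantino and Zhang \cite{AFZ} showed that $\toba(\oc,\rho)$ is infinite-dimensional outside nine families of pairs. For $m\geq5$, their list was cut down in \cite[Th.~1.1]{AFGV} to the transpositions, the type $(2^3)$ in $\s_6$ and the type $(2,3)$ in $\s_5$. The transpositions with $m\geq6$ were recently settled in \cite{AAHLRV}; see \cite{Z} for another proof in the case of the Fomin--Kirillov algebras. Thus $\dim\toba(\oc,\rho)=\infty$ for all pairs once $m\geq6$. These theorems do not tell how fast the homogeneous components grow. Here we estimate this growth for all classes and representations at once.

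\subsection{Statement of the main result}

The \emph{growth rate} of a graded vector space $A=\bigoplus_r A^r$ is
\[
\gamma(A)=\limsup_{r\to\infty}\,(\dim A^r)^{1/r}.
\]
We set $\gamma(\oc,\rho)=\gamma(\toba(\oc,\rho))$. The class $\{\id\}$ gives symmetric algebras, and is excluded throughout.

\begin{maintheorem}\label{main}
There is an integer $m_0$ with the following property. Let $m\geq m_0$, let $\oc\neq\{\id\}$ be a conjugacy class of $\s_m$, let $\rho$ be any irreducible representation of the centralizer, and let $d=\dim M(\oc,\rho)$.
\begin{enumerate}
\item[(i)] We have
\[
10^{-5}\,\frac{d}{m+\log d}\ \leq\ \gamma(\oc,\rho)\ \leq\ d.
\]
\item[(ii)] For every $a>0$ there is a constant $C_a$, depending only on $a$, such that $d\leq m^a$ implies
\[
C_a^{-1}\,\frac dm\ \leq\ \gamma(\oc,\rho)\ \leq\ C_a\,\frac dm .
\]
\item[(iii)] As $m\to\infty$, the quotient $\log\gamma(\oc,\rho)/\log(d/m)$ tends to $1$, uniformly in $(\oc,\rho)$.
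\end{enumerate}
\end{maintheorem}

Here $\binom m2\leq d\leq m!$. Hence, for large $m$, no pair is exceptional: the growth rate of $\toba(\oc,\rho)$ is always within a factor $O(m\log m)$ of the growth rate of the free algebra on the same generators.

\subsection{Proof of the main result}

Brackets between different summands of a Yetter--Drinfeld module can be iterated to produce exponential growth. The obstacle is that $V=M(\oc,\rho)$ is irreducible. We first create a second summand $U$, in most cases by passing to positive characteristic, while keeping at least a quarter of $V$. Since $U$ may be very small, we then bracket it with a long string of elements of $V$, and only afterwards start the iteration.

Several tools come from earlier work. The use of reduction modulo a prime to obtain new primitive elements is due to Heckenberger, Meir and Vendramin \cite{HMV}; see also \cite{AHV}. For short cycles we apply the semisimplification method of \cite{AAHLRV}, here in characteristic $2$. Lemma~\ref{le:ray} is a version of a construction in \cite{AAH}, and formula \eqref{eq:phi} is a form of the recursion for adjoint powers in \cite{HS}. The main new ingredients are Lemma~\ref{le:euler}, which detects cubic relations that exist only modulo a prime, and the estimates in Propositions~\ref{pr:double} and~\ref{pr:long}.

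\medbreak
\noindent\emph{Proof.} We assemble the results of the following sections, whose notation we use. Let $m$ be large.

\begin{enumerate}
\item[(a)] Proposition~\ref{pr:split} gives a group $\Gamma=\s_b\times E\leq\s_m$ with $m-b$ bounded, and modules $V'$, $U$ over $\Gamma$ with $\toba(V'\oplus U)\preceq\toba(\oc,\rho)$. Here $V'$ has weight $1$, it is supported on a class $\oc'\neq\{\id\}$ of $\s_b$, and $d/4\leq\dim V'\leq d$. The module $U$ has weight $j\leq4$, and $\A_b$ acts non-trivially on it.

\medbreak
\item[(b)] Put $n=\lceil 2m+\log d\rceil+1$ and $t=\dim V'/(40n)$. Then $n\leq 3(m+\log d)\leq6m\log m$, while $|\oc'|\geq\binom b2$. For large $m$ we thus have $b\leq n\leq|\oc'|/40$ and $t\geq m^{2/3}$. By Proposition~\ref{pr:long}, the module $L=((\ad V')^n(U))^\circ$, of weight $n+j$, satisfies
\[
\dim L\geq t^{n-1}/4\geq 8\,m!.
\]

\item[(c)] Every composition factor of $L$ has dimension at most $m!\leq\frac18\dim L$. Collecting factors one at a time, we form four submodules $W_1,\dots,W_4$ of $L^{\rm ss}$, in direct sum, each of dimension at least $\frac18\dim L$. By Lemmas~\ref{le:compare} and~\ref{le:ray},
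\[
\toba(W_1\oplus\dots\oplus W_4)\preceq\toba(L)\preceq\toba(V'\oplus U)\preceq\toba(\oc,\rho).
\]

\item[(d)] Proposition~\ref{pr:double} now yields
\[
\gamma(\oc,\rho)\geq\Big(\frac{t^{n-1}}{160m}\Big)^{1/(n+j)}\geq t\,(160\,m\,d^5)^{-1/n}\geq e^{-5}t .
\]
Since $t\geq d/(480(m+\log d))$ and $480e^5<10^5$, the lower bound in (i) follows. The upper bound holds because $\toba(\oc,\rho)$ has $d$ generators of degree one.

\medbreak
\item[(e)] Part (ii) follows from (i) and Proposition~\ref{pr:upper}. For (iii), note that $d/m\geq(m-1)/2$ and that (i) gives
\[
\log\gamma(\oc,\rho)\geq\log(d/m)-O(\log\log m).
\]
Fix $a>1$. If $d\leq m^a$, then $\log\gamma(\oc,\rho)\leq\log(d/m)+\log C_a$. Otherwise $\log\gamma(\oc,\rho)\leq\log d\leq\frac a{a-1}\log(d/m)$. As $a$ is arbitrary, (iii) follows.\qed
\end{enumerate}

\subsection{Comments on the questions left open}

\begin{enumerate}
\item[(I)] By (ii), the best conceivable uniform bound of the form $d/f(m)$ is a constant times $d/m$. The Theorem attains it whenever $\log d=O(m)$. For larger $d$ it falls short by a factor $O(\log m)$. We do not know whether the term $\log d$ in (i) can be removed.

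\item[(II)] The integer $m_0$ is effective but very large, and we claim nothing for small $m$. Some restriction is necessary, since the transpositions support finite-dimensional Nichols algebras when $m\leq5$.

\item[(III)] The estimate extends to reducible modules. Let $m\geq m_0$, and let $W$ be a finite-dimensional Yetter--Drinfeld module over $\mathbb C\s_m$ with $W_{\id}=0$. Then
\[
\gamma(\toba(W))\geq10^{-7}\,\frac{\dim W}{m\log m}.
\]
Indeed, if some irreducible summand has dimension at least $\frac18\dim W$, we apply (i) to it. If not, we split $W$ as in step (c) and apply Proposition~\ref{pr:double}.
\end{enumerate}

\section{Preliminaries}

\subsection{Generalities}

Let $\kk$ be any field and $\Gamma$ a finite group. We write $x\trid y=xyx^{-1}$. By a \emph{module} we mean a finite-dimensional Yetter--Drinfeld module $W=\bigoplus_{g\in\Gamma}W_g$ over $\kk\Gamma$. For $v$ of degree $g$, the braiding and the adjoint action are
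\[
c(v\ot z)=g\cdot z\ot v,\qquad(\ad v)(z)=vz-(g\cdot z)v.
\]
A simple module is induced from a simple representation of a centralizer, so its dimension is at most $|\Gamma|$. The Nichols algebra $\toba(W)$ is the quotient of $T(W)$ by the kernels of the quantum symmetrizers $Q_n$.

A \emph{graded Hopf algebra} is a connected $\mathbb N_0$-graded Hopf algebra in the Yetter--Drinfeld category, with finite-dimensional components. We refer to this grading as the \emph{weight}. If $W$ is graded by positive weights, then $\toba(W)$ receives the induced grading. We write $A\preceq A'$ if $\dim A^r\leq\dim A'^r$ for all $r$; the two base fields may differ.

\begin{lema}\label{le:compare}
\emph{(a)} If $W$ is a graded submodule of a graded Hopf algebra $A$ and consists of primitive elements, then $\toba(W)\preceq A$.

\emph{(b)} If $W$ lies in a single weight and $W^{\rm ss}$ is the direct sum of its composition factors, then $\toba(W^{\rm ss})\preceq\toba(W)$.
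\end{lema}

\begin{proof}
(a) Filter the subalgebra generated by $W$ by the length of products. The associated graded object is a Hopf algebra generated by its component $W$ of length one. So it maps onto $\toba(W)$, preserving weights.

(b) A composition series of $W$ induces a filtration of $W^{\ot n}$ preserved by $Q_n$. The associated graded map is the symmetrizer of $W^{\rm ss}$, whose rank is therefore at most that of $Q_n$.
\end{proof}

\begin{lema}\label{le:ray}
Let $V$, $U$ be graded modules, let $n\geq1$, and consider the submodule $L=(\ad V)^n(U)$ of $A=\toba(V\oplus U)$. Then $\toba(L)\preceq A$.
\end{lema}

\begin{proof}
For $v\in V_g$ and $z\in A$ we have
\[
\Delta(v)(z\ot1)-(g\cdot z\ot1)\Delta(v)=(\ad v)(z)\ot1.
\]
Also, $\toba(V)\ot A$ is a $\Gamma$-stable subalgebra of $A\ot A$ containing $\Delta(v)$. Induction on $n$ therefore gives
\begin{equation}\label{eq:coprod}
\Delta(z)\in z\ot1+\toba(V)\ot A,\qquad z\in L.
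\end{equation}

Define a $\Z$-grading $A=\bigoplus_iA_i$ by placing $V$ in $A_1$ and $U$ in $A_{-n}$. Then
\[
K=\Big\{z\in A_0:\ \Delta(z)\in\bigoplus_{i\geq0}A_i\ot A_{-i}\Big\}
\]
is a subalgebra and a Yetter--Drinfeld submodule, graded by weight. Let $\Delta_0(z)$ be the component of $\Delta(z)$ in $A_0\ot A_0$. This map is multiplicative on $K$, because only indices $i\geq0$ occur. For $z\in K$, the component of $(\Delta\ot\id)\Delta(z)$ in $A_i\ot A_j\ot A_{-i-j}$ vanishes if $i<0$ or $i+j<0$. Hence $\Delta_0(K)\subseteq K\ot K$, and $(K,\Delta_0)$ is a graded Hopf algebra. By \eqref{eq:coprod}, $L$ lies in $K$ and is primitive for $\Delta_0$. Now apply Lemma~\ref{le:compare}(a).
\end{proof}

\subsection{Symmetric groups}

Suppose that the elements of a class $\oc$ of $\s_b$ move $s\geq2$ points. A fixed-point-free element of $\s_s$ has at most $s/2$ cycles, so its centralizer has order at most $s^{s/2}$. Since $b(b-1)\cdots(b-s+1)\geq(b/e)^s$, we get
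\begin{equation}\label{eq:class}
|\oc|\geq\max\Big\{\binom bs,\ \big(\sqrt b/e\big)^s\Big\}.
\end{equation}
In particular $|\oc|\geq\binom b2$ for $b\geq100$.

\begin{lema}\label{le:random}
Let $b\geq100$, let $h\in\s_b$ move exactly $k\geq2$ points, and let $x$ be a uniformly distributed element of a class $\oc\neq\{\id\}$. With probability at least $k/(5b)$, we have both that $xh\neq hx$ and that $xh$ moves at least $\min\{k+1,b/2\}$ points.
\end{lema}

\begin{proof}
Let $x$ move $s$ points, and let $S$ be the set of points moved by $h$. For $i\neq j$, the event $x(i)=j$ has probability $\pi=s/(b(b-1))$. Put
\[
Z=|\{i\in S:x(i)\notin S\}|,\qquad Z'=|\{i\in S:xh(i)=i\}|.
\]
Their expectations are $k(b-k)\pi$ and $k\pi$, and $xh$ moves at least $k+Z-Z'$ points.

Assume that $k\leq3b/4$. Since $Z\leq s$, the event $Z>Z'$ has probability at least $k(b-k-1)\pi/s\geq k/(5b)$. On this event $x$ does not preserve $S$, so $xh\neq hx$, and $xh$ moves at least $k+1$ points.

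Assume that $k>3b/4$. Let $Y\leq s$ be the number of points $i$ with $x(i)\neq i$ and $xh(i)\neq hx(i)$. Take $i\in S$ and $j\in S\setminus\{i,h(i),h^{-1}(i)\}$. The points $i,j,h(i),h(j)$ are distinct. So, given $x(i)=j$, the event $x(h(i))=h(j)$ has probability at most $1/(b-3)$ by symmetry. Hence $Y>0$ with probability at least
\[
\frac{k(k-3)\pi}{s}\cdot\frac{b-4}{b-3}\geq\frac12 .
\]
On the other hand, $Z'\geq b/4$ with probability at most $4/(b-1)$. Both required properties thus hold with probability at least $\frac12-\frac4{b-1}\geq\frac15$.
\end{proof}

\subsection{Reduction modulo a prime}\label{ss:red}

Let $m\geq5$, $\id\neq\sigma\in\oc$ and $V=M(\oc,\rho)$. The cycles of $\sigma$ generate an abelian normal subgroup $N$ of the centralizer. Fix a character $\chi$ of $N$ occurring in $\rho$. Then $q=\chi(\sigma)$ is the scalar by which $\sigma$ acts on $V_\sigma$.

Choose a number field over which $\rho$ is defined and which contains the $m!$-th roots of unity. Given a prime $p$, let $R$ be the localization of its ring of integers at a prime above $p$, and let $\kk$ be the residue field. By Clifford theory, $\rho$ is induced from its $\chi$-eigenspace. Inducing a lattice in this eigenspace, stable under the stabilizer of $\chi$, we obtain an $\s_m$-stable $R$-form $V_R=\bigoplus_{x\in\oc}V_{R,x}$ of $V$ in which $V_{R,\sigma}$ is a direct sum of $N$-stable lines. Let $Rv$ be one of these lines with character $\chi$.

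The braid group $\Br_j$ acts on $\oc^j$ by the Hurwitz moves $(x,y)\mapsto(x\trid y,x)$. For an orbit $X$, let $V_{R,X}$ be the sum of the spaces $V_{R,x_1}\ot\dots\ot V_{R,x_j}$ with $(x_1,\dots,x_j)\in X$. We say that \emph{the rank drops on $X$} if, for some $p$, the rank of $Q_j$ on $V_{R,X}\ot\kk$ is smaller than its rank in characteristic zero. Reduction never increases ranks, so it suffices to check this on a direct summand of the $\Br_j$-lattice $V_{R,X}$.

\begin{lema}\label{le:drop}
Assume that the rank drops on an orbit $X$ of one of the following kinds: $X$ consists of commuting tuples of length at most $4$, or $X$ consists of triples with non-trivial product. Then there is a module $U$ over $\kk\s_m$, of weight $2$, $3$ or $4$, such that $\A_m$ acts non-trivially on $U$ and $\toba((V_R\ot\kk)\oplus U)\preceq\toba(V)$.
\end{lema}

\begin{proof}
The $R$-subalgebra of $\toba(V)$ generated by $V_R$ is a free $R$-form of $\toba(V)$. Its reduction $A$ is a graded Hopf algebra with the same Hilbert series, and it maps onto $\toba(V_R\ot\kk)$. Both $A$ and the kernel $I$ of this map are direct sums of components $A_Y$, $I_Y$ indexed by Hurwitz orbits $Y$. By hypothesis, $I_X\neq0$.

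Among the orbits $Y$ of consecutive subtuples of members of $X$, choose one of minimal length with $I_Y\neq0$. This length is at least $2$. The reduced coproduct sends $A_Y$ into a sum of spaces $A_{Y'}\ot A_{Y''}$, with $Y'$, $Y''$ shorter orbits of the same sort. These spaces inject into the tensor square of $\toba(V_R\ot\kk)$, so $I_Y$ is primitive. Let $U$ be the span of the $\s_m$-translates of $I_Y$. Lemma~\ref{le:compare}(a) gives the inequality.

The tuples in $Y$ have a common product and generate a common subgroup. Either the product is non-trivial, or the subgroup is abelian and non-trivial. In both cases $\A_m$ does not preserve $Y$, so it acts non-trivially on $U$.
\end{proof}

\section{New primitive elements}

We keep the notation of Subsection~\ref{ss:red}. Abelian subracks already produce a drop of rank for most characters. The condition on fourth powers below is the one that appears in \cite[Lemma~3.1]{AFZ}.

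\begin{lema}\label{le:abelian}
Assume that $q\neq-1$, or that $\chi(\sigma_0)^4\neq1$ for some cycle $\sigma_0$ of $\sigma$. Then the rank drops on an orbit of commuting tuples of length at most $4$.
\end{lema}

\begin{proof}
If $q\neq-1$ and the order of $q$ is a power of $2$, then $Q_2(v\ot v)=(1+q)\,v\ot v$ and the rank drops at $p=2$.

In the other cases we use a second element $y\in N\cap\oc$, $y\neq\sigma$, obtained by raising each cycle of $\sigma$ to a power whose square is $1$ modulo the length of that cycle. Choose $h\in\s_m$ conjugating each cycle to this power, and put $w=h\cdot v$. The lattice $V_{R,\sigma}\oplus V_{R,y}$ is a direct sum of $N$-stable lines, two of which are $Rv$ and $Rw$. So its braiding is diagonal, and the words in $v,w$ of a given bidegree span a direct summand. The braiding matrix of $v,w$ has $q_{11}=q_{22}=q$ and
\[
\zeta:=q_{12}q_{21}=\chi(y)^2 .
\]
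On the span of $v\ot w$ and $w\ot v$ we have $\det Q_2=1-\zeta$. Thus the rank drops at $p$ if $\zeta\neq1$ has $p$-power order. Write $\omega_p$ for the $p$-primary part of a root of unity $\omega$.

\medbreak
(a) Assume that $q=-1$. Write $\sigma=\sigma_0\sigma'$, put $\omega=\chi(\sigma_0)$, and let $p$ divide the order of $\omega^4$. Choose $r$ congruent to $1$ modulo the $p$-part of the length of $\sigma_0$, and to $-1$ modulo its prime-to-$p$ part. Let $y=\sigma_0^r\sigma'^{-1}$. As $\chi(\sigma')=-\omega^{-1}$, we have $\sigma'^2\neq\id$, so $y\neq\sigma$. Now $\zeta=\omega^{2r+2}=\omega_p^4\neq1$, and we are done.

\medbreak
(b) Assume that an odd prime $p$ divides the order of $q$, and write $q=q_pq'$. If $q'^2=1$, we take $y=\sigma^{-1}$ and get $\zeta=q_p^{-2}\neq1$.

Let $q'^2\neq1$. Take $y=\sigma^r$, with $r$ congruent to $1$ modulo the $p$-part of the order of $\sigma$, and to $-1$ modulo its prime-to-$p$ part. Then $y\neq\sigma$, and the numbers
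\[
\zeta=q_p^2q'^{-2},\qquad q\zeta=q_p^3q'^{-1},\qquad q^2\zeta=q_p^4
\]
all differ from $1$. Moreover, the order of $q$ exceeds $3$. Put $z_i=(\ad v)^i(w)$. Over any field, $z_i$ vanishes in the Nichols algebra exactly when
\[
\prod_{a=1}^i(1+q+\dots+q^{a-1})(1-q^{a-1}\zeta)=0;
\]
see \cite[Lemma~3.7]{AS}, or specialize \eqref{eq:coprod} and \eqref{eq:phi}. In characteristic zero we get $z_0,\dots,z_3\neq0$. The right skew derivation dual to $v$ kills each $z_i$, and sends $v^a$ to a non-zero multiple of $v^{a-1}$ for $1\leq a\leq3$. Hence the four elements $z_iv^{3-i}$ are independent, and $Q_4$ is invertible in bidegree $(3,1)$. Over $\kk$ we have $q^2\zeta=1$, so $z_3=0$ and $Q_4$ is singular in this bidegree.
\end{proof}

For the constant cocycle $-1$, the rank of $Q_2$ is the same over all fields, and we must pass to triples. The role of Hurwitz orbits of triples in cubic relations was studied in \cite{HLV}. We show that a large orbit forces an additional relation modulo some prime. Let $\beta_1,\beta_2$ be the standard generators of $\Br_3$, and let $\theta=(\beta_1\beta_2)^3$ be the generator of its center.

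\begin{lema}\label{le:euler}
Let $X$ be a finite transitive $\Br_3$-set on which $\theta$ acts with order $k$. If $|X|>6k^2$, then there is a prime $p$ such that
\[
Q=1-\beta_1-\beta_2+\beta_1\beta_2+\beta_2\beta_1-\beta_1\beta_2\beta_1
\]
has smaller rank on $\mathbb F_pX$ than on $\mathbb QX$.
\end{lema}

\begin{proof}
Let $F$ be a field and $M=FX$. We have $Q=(1-\beta_2+\beta_1\beta_2)(1-\beta_1)$. So $Qu=0$ if and only if the assignment $\beta_1\mapsto(1-\beta_1)u$, $\beta_2\mapsto0$ extends to a $1$-cocycle $\Br_3\to M$. Since $\beta_1$ and $\beta_2$ are conjugate, this gives a surjection
\[
\ker Q\longrightarrow\ker\big(H^1(\Br_3,M)\to H^1(\langle\beta_1\rangle,M)\big).
\]
Its kernel is $M^{\beta_1}+M^{\beta_2}$. The dimension of this sum is the number of $\beta_1$-orbits plus the number of $\beta_2$-orbits minus one, for every $F$.

Let $\Pi$ be the stabilizer of a point of $X$. Call an element of $\Pi$ \emph{parabolic} if it is conjugate in $\Br_3$ to a power of $\beta_1$. Let $\Lambda$ be the quotient of $\Pi^{\rm ab}$ by the subgroup generated by the parabolic elements. By Shapiro's lemma and the double coset formula, the target of the surjection above is $\Hom(\Lambda,F)$. As $\Lambda$ is finitely generated, it suffices to prove that the class of $\theta^k\in\Pi$ is a non-zero torsion element of $\Lambda$.

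The transfer $\Br_3\to\Pi^{\rm ab}$ sends $\beta_1$ and $\beta_2$ to products of parabolic elements, and it sends $\theta$ to $(\theta^k)^{|X|/k}$. So the class of $\theta^k$ is torsion.

The group $\overline\Pi=\Pi/\langle\theta^k\rangle$ has index $\mu=|X|/k$ in $\Br_3/\langle\theta\rangle=PSL_2(\Z)$. Its cusps correspond to the double cosets $\Pi g_i\langle\beta_1,\theta\rangle$, and their widths $w_i$ add up to $\mu$. Put $\tau_i=g_i\beta_1g_i^{-1}$. Every parabolic element is conjugate in $\Pi$ to some $\tau_i^a$ with $w_i\mid a$. If $\theta^k$ vanished in $\Lambda$, we would therefore have
\[
\theta^k=\prod_i\tau_i^{n_iw_i}\quad\text{in }\Pi^{\rm ab},
\]
with each factor in $\Pi$. Map this equality to the first homology of the open modular curve of $\overline\Pi$. It becomes $\sum_in_i\ell_i=0$, where the $\ell_i$ are equally oriented loops around the cusps. The only relations among these loops are the multiples of their sum, so all $n_i$ equal the same integer $n$. Taking exponent sums of braids, we find $6k=n\mu$. Hence $|X|=k\mu\leq6k^2$, a contradiction.
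\end{proof}

\begin{obs}
The rack of vertices of the tetrahedron has an orbit of $12$ triples with $k=1$. The resulting drop of rank agrees with the cubic relation in characteristic $2$ found in \cite{GHV}.
\end{obs}

We next construct such orbits whenever $\sigma$ moves sufficiently many points.

\begin{lema}\label{le:large}
There is an absolute constant $s_0\geq2$ such that the hypothesis of Lemma~\ref{le:drop} holds if $\sigma$ moves more than $s_0$ points.
\end{lema}

\begin{proof}
By Lemma~\ref{le:abelian} we may assume that $q=-1$ and $\chi^4=1$. Suppose that we are given an integer $l\geq1$, a subgroup $H\ni\sigma$ and an element $y\in H$ such that:
\begin{enumerate}
\item[(1)] $C_H(\sigma)\subseteq N$, and $\chi|_{C_H(\sigma)}$ extends to a character $\lambda$ of $H$;
\item[(2)] $\sigma^l$ is central in $H$;
\item[(3)] $y$ is conjugate to $\sigma^{-1}$ in $H$, and $\sigma$ has more than $6l^2$ conjugates under $\langle\sigma y\rangle$.
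\end{enumerate}

For $g\in H$ put $v_{g\trid\sigma}=\lambda(g)^{-1}g\cdot v$; this is well defined by (1). If $\sigma^{-1}$ is not conjugate to $\sigma$ in $H$, put also $v_{g\trid\sigma^{-1}}=\lambda(g)\,gh\cdot v$, where $h\in\s_m$ inverts every cycle of $\sigma$. The character $\lambda$ equals $-1$ on both classes, so
\[
c(v_x\ot v_z)=-v_{x\trid z}\ot v_x .
\]
By (1), the span of the $v_x$ has an $H$-stable graded complement in the sum of the corresponding $V_{R,x}$.

Let $X$ be the Hurwitz orbit of $(\sigma,y,y^{-1})$. Then $RX$ is a direct summand of $V_{R,X}$, on which $Q_3$ acts as the operator $Q$ of Lemma~\ref{le:euler}. The braid $\theta$ acts on $X$ as conjugation by the product $\sigma$, so its order is at most $l$ by (2). The braid $\beta_1^2$ conjugates the first two entries by their product, so $|X|>6l^2$ by (3). Thus the rank drops on $X$. We now find $l$, $H$, $y$ in two cases.

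\medbreak
(I) \emph{$\sigma=\sigma_0\sigma'$ has a long cycle $\sigma_0=(1\,2\cdots l)$.} Put $r=\lfloor(l-1)/24\rfloor$. Let $\tau$ be a product of three disjoint cycles of lengths $2r-1$, $2r$, $2r+1$, moving only multiples of $4$ smaller than $l$. Its order $2r(4r^2-1)$ exceeds $6l^2$ for all $l\geq l_0$, where $l_0$ is an absolute constant. For such $l$, take
\[
H=\langle\sigma_0,\tau\rangle\times\langle\sigma'\rangle,\qquad y=\tau\trid\sigma^{-1}.
\]
Then $C_H(\sigma)=\langle\sigma_0\rangle\times\langle\sigma'\rangle$, and (2) is clear. The order of $\chi(\sigma_0)$ divides both $4$ and $l$, and $\langle\sigma_0,\tau\rangle$ acts by translations on the residue classes modulo this order. This gives the extension $\lambda$, with $\lambda(\tau)=1$.

Finally, $\sigma y=(\sigma_0\trid\tau)\tau^{-1}$ has the same order as $\tau$, since the two factors are disjoint. It lies in $\langle\sigma_0,\tau\rangle$ and fixes the point $2$. So none of its non-trivial powers lies in $C_H(\sigma)$, and (3) holds.

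\medbreak
(II) \emph{$\sigma$ has at least $r=6l^2+1$ cycles of the same length $l\geq2$.} Label the points of $r$ of these cycles by $\Z/l\times\Z/r$, so that $\sigma(i,a)=(i+1,a)$. Let $D$ be the group of functions $f\colon\Z/l\to\Z/r$ with sum zero, acting by $(i,a)\mapsto(i,a+f(i))$. The permutation $\sigma$ normalizes $D$. It centralizes no non-trivial element of $D$, because $\gcd(l,r)=1$.

Put $H=D\rtimes\langle\sigma\rangle$. Then $C_H(\sigma)=\langle\sigma\rangle$, conditions (1) and (2) hold, and the coset $\sigma^{-1}D$ is a single conjugacy class of $H$. To obtain (3), take $y=\sigma^{-1}f$ with $f\in D$ of order $r$.

\medbreak
One of the two cases occurs if $\sigma$ moves more than $s_0=\sum_{2\leq l<l_0}6l^3$ points.
\end{proof}

The remaining permutations move boundedly many points. For them we can afford to replace $\s_m$ by a slightly smaller group.

\begin{prop}\label{pr:split}
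Let $m\geq2s_0^2+100$, $\oc\neq\{\id\}$ and $d=\dim M(\oc,\rho)$. There are a field $\kk$, a subgroup $\Gamma=\s_b\times E$ of $\s_m$ with $b\geq m-s_0$, and modules $V'$, $U$ over $\kk\Gamma$ such that:
\begin{enumerate}
\item[(a)] $V'$ has weight $1$, its support is a class $\oc'\neq\{\id\}$ of $\s_b$, and $d/4\leq\dim V'\leq d$;
\item[(b)] $U$ lies in a single weight $j\leq4$, and $\A_b$ acts non-trivially on $U$;
\item[(c)] $\toba(V'\oplus U)\preceq\toba(\oc,\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $q\neq-1$, or if $\sigma$ moves more than $s_0$ points, then Lemmas~\ref{le:drop}, \ref{le:abelian} and~\ref{le:large} give the claim with $\Gamma=\s_m$ and $V'=V_R\ot\kk$.

Assume that $q=-1$ and that $\sigma$ moves $s\leq s_0$ points. For a set $B$ of $b\geq m-s_0$ points, let $V_B=\bigoplus_{x\in\oc\cap\s_B}V_x$. A given point is moved by a proportion $s/m$ of $\oc$, so $\dim V_B\geq(1-s_0^2/m)d\geq d/2$.

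\medbreak
(I) \emph{$\sigma=\sigma_0\sigma'$, where $\sigma_0$ is a non-trivial cycle of $\sigma$ and $\sigma'\neq\id$.} Let $B$ be the set of fixed points of $\sigma_0$. Take $\Gamma=\s_B\times\langle\sigma_0\rangle$, $V'=V_B$ and $U=\bigoplus_{x\in\s_B\trid\sigma}V_x$. Then $V'\oplus U$ is a braided subspace of $V$, and the claim follows.

\medbreak
(II) \emph{$\sigma$ is a cycle and $\deg\rho>1$.} Let $\tau$ be the transposition of two fixed points of $\sigma$, let $B$ be the set of the other points, and put $\Gamma=\s_B$. The operator $\rho(\tau)$ is not scalar, since $\sigma$ and the conjugates of $\tau$ in the centralizer generate the centralizer. So $V_B$ is the sum of two non-zero eigenspaces of $\tau$. Take the larger one as $V'$ and the other as $U$.

\medbreak
(III) \emph{$\sigma$ is a cycle and $\deg\rho=1$.} Then $s$ is even and $\rho$ takes the values $\pm1$. The reduction of $V$ to $\kk=\mathbb F_2$ has a basis $(v_x)_{x\in\oc}$ with $g\cdot v_x=v_{g\trid x}$. Its Nichols algebra $A$ satisfies $A\preceq\toba(V)$.

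Let $\tau\in\s_m$ be an involution with centralizer $\Gamma$. Then $\Gamma=\s_B\times E$, where $B$ is the set of fixed points of $\tau$. For a module $M$ over $\kk\s_m$, put
\[
\mathcal T(M)=\ker(1+\tau)/\operatorname{im}(1+\tau)=\bigoplus_{g\in\Gamma}\mathcal T(M_g).
\]
Every representation of $\langle\tau\rangle$ is a sum of trivial and free ones, so the natural map $\mathcal T(M)\ot\mathcal T(M')\to\mathcal T(M\ot M')$ is bijective. Thus $\mathcal T$ is a braided monoidal functor to modules over $\kk\Gamma$; it is the case $p=2$ of the functor in \cite[Section~2]{AAHLRV}. Hence $\mathcal T(A)\preceq A$ is a graded Hopf algebra. Its weight one component contains the span $V'$ of the $v_x$ with $x\in\oc\cap\s_B$.

If $s\geq4$, identify the points moved by $\sigma$ with $\Z/s$, so that $\sigma(i)=i+1$. Let $\tau$ act by $i\mapsto-i$ there and trivially elsewhere. The element $u=v_\sigma v_{\sigma^{-1}}=v_{\sigma^{-1}}v_\sigma$ spans the component of $A$ belonging to its Hurwitz orbit. Its reduced coproduct is $(1+\tau)(v_\sigma\ot v_{\sigma^{-1}})\neq0$.

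If $s=2$, let $\tau=(12)$, $x=v_{(13)}$, $y=v_{(23)}$ and $z=v_{(12)}$. In $A$ we have
\[
x^2=y^2=z^2=0,\qquad xy+yz+zx=yx+zy+xz=0.
\]
These relations imply $xyx=yzx=yxy=xzy$. The four other words in the same Hurwitz orbit contain a square. So $u=xyx$ spans the component of this orbit, and its reduced coproduct is
\[
x\ot yx+y\ot xy+yz\ot x+xz\ot y=(1+\tau)(x\ot yx+yz\ot x)\neq0 .
\]

In both cases $\kk u$ is a $\tau$-stable direct summand of $A$, so the class of $u$ in $\mathcal T(A)$ is non-zero. By the formulas above, this class is primitive. Let $U$ be the span of its $\Gamma$-translates. The letters of $u$ move one or two points of $B$. Hence some element of $\A_B$ carries $u$ into the component of another $\tau$-stable Hurwitz orbit, and (b) follows. Lemma~\ref{le:compare}(a) gives (c).
\end{proof}

\section{New estimates on the growth}

In the next two propositions, $\kk$ is any field and $\Gamma=\s_b\times E$, with $b\geq100$ and $E$ finite. We write $\bar g$ for the component in $\s_b$ of $g\in\Gamma$. For a module $W$, we put $W^\circ=\bigoplus_{\bar g\neq\id}W_g$.

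The first estimate turns four large summands into exponential growth, by repeated doubling of the weight.

\begin{prop}\label{pr:double}
Let $W_1,\dots,W_4$ be modules of weight $D$ with $W_i=W_i^\circ$ and $\dim W_i\geq w$. Then
\[
\gamma\big(\toba(W_1\oplus\dots\oplus W_4)\big)\geq\Big(\frac w{5b}\Big)^{1/D}.
\]
\end{prop}

\begin{proof}
Let $i\in\{1,2\}$ and $j\in\{3,4\}$. Let $M$ be the sum of the spaces $(W_i)_g\ot(W_j)_h$ with $\bar g\bar h\neq\bar h\bar g$. The dimension of $(W_i)_g$ is invariant under conjugation of $g$, so Lemma~\ref{le:random} gives $\dim M\geq2w^2/(5b)$.

The operator $c^2$ permutes these spaces and preserves none of them. Along each cycle of this permutation, a fixed vector is determined by one of its components. Hence $\id-c^2$ has rank at least $\frac12\dim M$ on $M$. The component of $\Delta((\ad u)(u'))$ in $W_i\ot W_j$ is $(\id-c^2)(u\ot u')$, and $M=M^\circ$. Therefore
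\[
W_{ij}=((\ad W_i)(W_j))^\circ\quad\text{satisfies}\quad\dim W_{ij}\geq\frac{w^2}{5b}.
\]

The four modules $W_{ij}$ have weight $2D$. Their multidegrees differ, so their sum is direct. Lemma~\ref{le:ray}, applied with $V=W_1\oplus W_2$, $U=W_3\oplus W_4$ and $n=1$, gives $\toba(\bigoplus W_{ij})\preceq\toba(\bigoplus W_i)$. We may now repeat the construction with the $W_{ij}$. After $r$ steps, we find that the component of weight $2^rD$ of $\toba(\bigoplus W_i)$ has dimension at least $5b\,(w/5b)^{2^r}$.
\end{proof}

The second estimate shows that one additional summand, however small, gives rise to very large adjoint powers. We find a large block diagonal submatrix in the operator that computes them.

\begin{prop}\label{pr:long}
Let $V$ be a module supported on a class $\oc\neq\{\id\}$ of $\s_b$, and let $U$ be a module on which $\A_b$ acts non-trivially. If $b\leq n\leq|\oc|/40$, then in $\toba(V\oplus U)$ we have
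\[
\dim\big((\ad V)^n(U)\big)^\circ\geq\frac14\Big(\frac{\dim V}{40n}\Big)^{n-1}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a sum of braids.} Number the factors of $V^{\ot n}\ot U$ from the right, and put
\[
\alpha_n(v_n\ot\dots\ot v_1\ot u)=(\ad v_n)\cdots(\ad v_1)(u).
\]
Let $J_a$ be the double braiding of the $a$-th factor $V$ with the product of all factors on its right. For $a\leq i$, let $T_{a,i}$ be the product of $i-a$ braidings that carries the $a$-th factor leftwards to position $i$.

Let $\delta$ be the component of $\Delta$ whose first tensor factor lies in $V$. If $v\in V_g$ and $\delta(z)=\sum v'\ot z'$, then multiplicativity of $\Delta$ gives
\[
\delta\big((\ad v)(z)\big)=(\id-c^2)(v\ot z)+\sum g\cdot v'\ot(\ad v)(z').
\]
Since $\delta(U)=0$, induction yields
\begin{equation}\label{eq:phi}
\delta\alpha_n=(\id\ot\alpha_{n-1})\Phi_n,\qquad\text{where}\quad\Phi_i=\sum_{a=1}^iT_{a,i}(\id-J_a).
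\end{equation}
Applying $\delta$ repeatedly, we see that $\Omega=\Phi_1\Phi_2\cdots\Phi_n$ factors through $\alpha_n$. The operator $\Omega$ is a signed sum of $2^nn!$ braids. Each of them permutes the summands
\[
V_{\mathbf x}=V_{x_n}\ot\dots\ot V_{x_1}\ot U_g,
\]
which are indexed by \emph{words} $\mathbf x=(x_n,\dots,x_1;g)$. We put $h_i=x_i\cdots x_1g$.

\medbreak
\emph{Step 2: the first letter.} We fix $(x_1;g)$ so that $\bar h_1\neq\id$ and the diagonal block of $\id-J_1$ at $V_{x_1}\ot U_g$ is non-zero. To see that this is possible, recall that $\langle\oc\rangle\supseteq\A_b$.

If $U_g\neq0$ for some $g$ with $\bar g\neq\id$, choose $x_1$ not commuting with $g$; the block is then the identity. Otherwise $\A_b$ preserves every $U_g$ and acts non-trivially on one of them. As $\A_b$ is perfect, some $x_1\in\oc$ acts on this $U_g$ by a non-scalar operator. Then $J_1$ acts on $V_{x_1}\ot U_g$ as $g\ot x_1\neq\id$.

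\medbreak
\emph{Step 3: admissible words.} Call a word ending in $(x_1;g)$ \emph{admissible} if, for $2\leq i\leq n$,
\begin{enumerate}
\item[(1)] $x_i$ does not commute with $h_{i-1}$, and $\bar h_i$ moves at least $\min\{i+1,b/2\}$ points;
\item[(2)] $x_i\neq(x_{i-1}\cdots x_{a+1})\trid x_a$ and $x_i\neq h_{i-1}\trid x_a$, for $1\leq a<i$.
\end{enumerate}
Suppose that $x_1,\dots,x_{i-1}$ have been chosen. Then $\bar h_{i-1}$ moves at least $\min\{i,b/2\}\geq ib/(2n)$ points. By Lemma~\ref{le:random}, the number of choices for $x_i$ is at least
\[
\frac{i|\oc|}{10n}-2i\geq\frac{i|\oc|}{20n}.
\]
So there are at least $n!\,(|\oc|/20n)^{n-1}$ admissible words.

Let $\mathbf x$ be admissible and $i\geq2$. Applied to $\mathbf x$, the braids $T_{a,i}$ and $T_{a,i}J_a$ put in position $i$ the letters
\[
(x_i\cdots x_{a+1})\trid x_a\qquad\text{and}\qquad h_i\trid x_a,
\]
respectively. By (1) and (2), this letter differs from $x_i$, except for the braid $T_{i,i}=\id$. The operators $\Phi_{i-1},\dots,\Phi_1$ do not alter position $i$. By descending induction on $i$, a term of $\Omega$ that preserves $V_{\mathbf x}$ must take the identity from each of $\Phi_n,\dots,\Phi_2$. By Step 2, the diagonal block of $\Omega$ at $V_{\mathbf x}$ therefore has rank at least $(\dim V/|\oc|)^{n-1}$.

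\medbreak
\emph{Step 4: a block diagonal submatrix.} Join two distinct admissible words if some term of $\Omega$ carries one to the other. Each word has fewer than $2^{n+1}n!$ neighbours. A greedy choice thus gives a set $\mathcal I$ of pairwise non-adjacent admissible words with
\[
|\mathcal I|\geq\frac{n!\,(|\oc|/20n)^{n-1}}{2^{n+1}n!}=\frac14\Big(\frac{|\oc|}{40n}\Big)^{n-1}.
\]
The compression of $\Omega$ to $\bigoplus_{\mathbf x\in\mathcal I}V_{\mathbf x}$ is block diagonal. Its rank is therefore at least $\frac14(\dim V/40n)^{n-1}$, and so is the rank of $\alpha_n$ on this subspace. The image of this subspace lies in $((\ad V)^n(U))^\circ$, because $\bar h_n\neq\id$ for admissible words.
\end{proof}

Our last estimate is the matching upper bound. It rests on the fact that most pairs of generators commute up to sign when $d$ is polynomially bounded.

\begin{prop}\label{pr:upper}
For every $a>0$ there is a constant $C$ such that $\gamma(\oc,\rho)\leq Cd/m$ whenever $\oc\neq\{\id\}$ and $d\leq m^a$.
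\end{prop}

\begin{proof}
Since $\gamma(\oc,\rho)\leq d$, we may assume that $m$ is large in terms of $a$. By \eqref{eq:class}, $\sigma$ then moves $s\leq3a$ points. Write $\rho=\rho_1\ot\rho'$, where $\rho_1$ is an irreducible representation of the group $\s_f$ of the $f=m-s$ fixed points.

We use the following fact \cite{R,EFP}: for each $k$ there is $E_k>0$ such that, for large $f$, an irreducible representation of $\s_f$ whose diagram has first row and first column shorter than $f-k$ has degree at least $E_kf^{k+1}$. It follows that, for some $\varepsilon\in\{0,1\}$, the diagram of $\rho_1\ot\sgn^\varepsilon$ has first row $f-k$ with $k\leq\lceil a\rceil$. Counting standard tableaux gives $\deg\rho_1\geq\binom{f-k}k$. By Young's rule, $\rho_1$ embeds in $P\ot\sgn^\varepsilon$, where $P$ is the permutation representation on $k$-tuples of distinct points. Thus $M(\oc,\rho)$ embeds in
\[
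W=M(\oc,P\ot\sgn^\varepsilon\ot\rho'),
\]
and $\dim W/d$ is bounded in terms of $a$.

Put $r=s+k$. Then $W=\bigoplus_{|\Sigma|=r}W_\Sigma$, where $\Sigma$ consists of the moved points together with the entries of the tuple. A permutation fixing $\Sigma$ pointwise acts on $W_\Sigma$ by $\sgn^\varepsilon$. Choose an $\s_m$-homogeneous basis adapted to this decomposition, and say that two basis vectors \emph{meet} if their sets $\Sigma$ intersect. Vectors that do not meet commute up to sign in $\toba(W)$. Each vector meets at most $\nu=r^2\dim W/m$ vectors, itself included.

Up to these commutations, every monomial of length $n$ has a normal form $F_1F_2\cdots F_t$ \cite{CF}. Here each $F_i$ is a non-empty set of vectors no two of which meet, and every member of $F_{i+1}$ meets some member of $F_i$. There are at most $2^n$ sequences of sizes $f_i=|F_i|$, and at most $2^{\dim W}$ choices for $F_1$. Given $F_i$, the number of choices for $F_{i+1}$ is at most
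\[
\frac{(\nu f_i)^{f_{i+1}}}{f_{i+1}!}\leq\nu^{f_{i+1}}e^{f_i}.
\]
Hence $\dim\toba^n(W)\leq2^{\dim W}(2e\nu)^n$, and $\gamma(\oc,\rho)\leq2e\nu\leq Cd/m$.
\end{proof}

\end{document}
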